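\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\begin{document}
\title{Quantum simulation of interacting oscillating neutrinos is BQP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flavor-mode entanglement of a free neutrino can be simulated on a quantum processor, but it also has a closed form. We consider the same quantities for one neutrino in a gas of $N$ forward-scattering neutrinos. We give a circuit for the gas whose size is nearly linear in $N$, and we prove the converse: the gas can run any quantum circuit. The Hamiltonian is time independent, every neutrino starts with a definite flavor, and the program is written only in the directions of flight. As a result, estimating the concurrence of a two-flavor neutrino and deciding genuine tri-partite entanglement of a three-flavor neutrino are BQP-complete. This holds already for times $\mu t\le N^{1/2+\delta}$, where $\mu$ is the self-interaction strength and $\delta>0$ is arbitrary.
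\end{abstract}

\section{Introduction}
A free neutrino with $d=2$ or $3$ flavors evolves as $\ket{\nu_\alpha(t)}=u\ket{\nu_\alpha}$ with $u=e^{-iht}$. In vacuum $h$ is the matrix $\mathrm{diag}(m_j^2/2E)$ rotated by the PMNS matrix. In the occupation-number picture each flavor mode is a qubit,
\[
\ket{\nu_e}\equiv\ket{100},\qquad \ket{\nu_\mu}\equiv\ket{010},\qquad \ket{\nu_\tau}\equiv\ket{001},
\]
and oscillations entangle the modes \cite{Blasone}. Building on \cite{AJ}, Jha, Chatla and Bambah \cite{JCB} gave a circuit that simulates a two-flavor neutrino and measures its concurrence. They also showed that the three-flavor state has genuine tri-partite entanglement of W type. Wave packets were included in \cite{BPR}. All these quantities follow from a $d\times d$ matrix, so a quantum computer is not needed for them.

The subject has since moved to dense gases. The standard model for $N$ neutrinos with unit velocities $v_i$ is
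\begin{equation}\label{H}
H=\sum_{i=1}^N h_i+\frac{\mu}{N}\K,\qquad \K=\sum_{i<j}(1-v_i\cdot v_j)\,\Pi_{ij},
\end{equation}
where $\Pi_{ij}$ exchanges the flavors of neutrinos $i$ and $j$, and $\mu=\sqrt2G_Fn_\nu$. For general directions, the circuits of \cite{Hall,Amitrano,Turro,Spagnoli} use $N(N-1)/2$ two-neutrino gates in each Trotter step. Gases with few distinct modes can be compressed \cite{Bleau}.

Whether (\ref{H}) needs a quantum computer has, to our knowledge, not been settled. There is numerical evidence from level statistics \cite{Martin} and from magic \cite{Magic}. On the other hand, simple gases approach their mean-field description at large $N$ \cite{Bleau}. Known universality theorems for spin models use freely chosen couplings or graphs \cite{CMP,CGW}, or time-dependent fields \cite{Werner}. They do not apply here, since $\K$ is static and its coupling matrix has rank at most four \cite{Neill}.

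This paper answers the question in the worst case. We extend the simulation task of \cite{JCB} from one neutrino to a gas, solve it with a circuit of nearly linear size, and prove that it is as hard as any problem a quantum computer can solve efficiently. Throughout, BQP denotes the class of promise problems solvable in quantum polynomial time.

\section{Bi-partite entanglement of a two-flavor neutrino in a gas}
Fix a one-neutrino Hamiltonian $h$, a baseline $t>0$ and a number $\delta>0$, all efficiently computable. The mixing parameters, the energy and the matter potential in $h$ are arbitrary. A \emph{gas} is specified by $N$ directions, $N$ initial flavors and a strength $\mu$ with
\begin{equation}\label{time}
\mu t\le N^{1/2+\delta}.
\end{equation}
It evolves under (\ref{H}) with every $h_i=h$. One neutrino is tagged, and $\rho$ is its reduced state at time $t$.

Exchanges commute with $u^{\otimes N}$, so
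\[
e^{-iHt}=u^{\otimes N}e^{-is\K},\qquad s=\mu t/N .
\]
Suppose that the gas initially contains only $\nu_e$ and $\nu_\mu$. Since $\K$ conserves the number of neutrinos of each flavor, $e^{-is\K}$ leaves the tagged neutrino in a state that is diagonal in flavor. Let $p$ be the weight of $\nu_\mu$ in that state. Then
\begin{equation}\label{rho}
\rho=(1-p)\ket{\nu_e(t)}\bra{\nu_e(t)}+p\ket{\nu_\mu(t)}\bra{\nu_\mu(t)} .
\end{equation}

Now take two flavors. Let $P_a=|u_{\mu e}|^2$ and $P_d=1-P_a$ be the free appearance and survival probabilities. For a state with one particle in two modes, the Wootters concurrence \cite{Wootters} is $C=2|\rho_{e\mu}|$. Equation (\ref{rho}) gives
\begin{equation}\label{C}
\rho_{\mu\mu}=P_a+(1-2P_a)\,p,\qquad C=|1-2p|\,C_0,\qquad C_0=2\sqrt{P_aP_d}.
\end{equation}
At $p=0$ this is the result of \cite{JCB}. The whole effect of the gas is contained in $p$.

\begin{theorem}\label{T1}
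Let $d=2$. If $C_0>0$, it is BQP-complete to decide whether a given gas has $C\ge\frac23C_0$ or $C\le\frac13C_0$. If $P_a\ne\frac12$, estimating $\rho_{\mu\mu}$ to within $|1-2P_a|/20$ is BQP-hard and can be done in quantum polynomial time.
\end{theorem}

The proof is completed in Section \ref{finish}. It rests on two simulations, one in each direction.

\section{Quantum computer circuits for the gas, and a gas for every circuit}
Gates are CNOTs and arbitrary one-qubit gates. Equalities between evolutions are up to a global phase.

\subsection{A circuit of nearly linear size}
Here the $h_i$ may differ from each other, with $\|h_i\|\le\omega$, and we put $\mathcal T=1+(\mu+\omega)t$. Evaluating low-rank interactions in a small arithmetic register is a known technique \cite{LSTT}. We apply it to (\ref{H}).

\begin{theorem}\label{T2}
For fixed $d$ and $\delta>0$, the operator $e^{-iHt}$ can be implemented with error $\epsilon$ using $O((N\mathcal T)^{1+\delta}\epsilon^{-\delta})$ gates and $O(\log(N\mathcal T/\epsilon))$ ancillas.
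\end{theorem}
\begin{proof}
With the Pauli or Gell-Mann matrices $\lambda^\kappa$ we have $\Pi_{ij}=\frac1d+\frac12\sum_\kappa\lambda^\kappa_i\lambda^\kappa_j$. Set $v_i^0=1$ and $O_{\kappa\ell}=\sum_iv_i^\ell\lambda_i^\kappa$ for $\ell=0,\dots,3$. Because $1-v_i\cdot v_i=0$,
\[
\K=\mathrm{const}+\frac14\sum_\kappa\big(O_{\kappa0}^2-O_{\kappa1}^2-O_{\kappa2}^2-O_{\kappa3}^2\big).
\]
Hence $H$ is a sum of $4(d^2-1)$ squares and a one-body part.

For a fixed number of summands, a product formula of order $r$ and step $\Delta$ has error $O(\alpha\Delta^{r+1})$ per step, where $\alpha$ is the sum of the norms of all nested commutators of $r+1$ summands \cite{Trotter}. Each of our summands consists of terms on at most two neutrinos, and the terms touching any one neutrino have total norm $O(\mu+\omega)$. So $\alpha=O(N(\mu+\omega)^{r+1})$, and $O(\mathcal T(N\mathcal T/\epsilon)^{1/r})$ steps suffice.

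The one-body part costs $O(N)$ gates per step. To exponentiate $O_{\kappa\ell}^2$, rotate each neutrino to the eigenbasis of $\lambda^\kappa$. Add its contribution to $O_{\kappa\ell}$, rounded to $b$ binary places, into one register. The required phase is quadratic in the bits of this register. Apply it, then undo the additions and rotations. Rounding causes a total error $O(\mu tN2^{-b})$, so we take $b=\Theta(\log(N\mathcal T/\epsilon))$. A step then costs $O(Nb+b^2)$ gates. Choosing $r>1/\delta$ absorbs the logarithms.
\end{proof}

\subsection{A gas that runs a given circuit}
Store one logical qubit in two neutrinos,
\[
\ket0_L=\ket{\nu_\mu\nu_e},\qquad \ket1_L=\ket{\nu_e\nu_\mu}.
\]

\begin{theorem}\label{T3}
Fix $\delta>0$. Let $U$ be a circuit of $G\ge1$ gates on $n$ qubits, and let $0<\epsilon<1$. In time polynomial in $n$, $G$ and $1/\epsilon$, one can compute $N$ directions, a time $s$ with $Ns\le N^{1/2+\delta}$, and a product state $\ket{\chi_0}$ of $N-2n$ neutrinos, each $\nu_e$ or $\nu_\mu$, such that
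\[
\big\|e^{-is\K}\ket\psi_L\ket{\chi_0}-(U\ket\psi)_L\ket{\chi_1}\big\|\le\epsilon
\]
for every $n$-qubit state $\ket\psi$. The unit vector $\ket{\chi_1}$ does not depend on $\psi$.
\end{theorem}

The idea is as follows. Two crossed beams of $\nu_e$ carry a collective flavor mode, which acts as a cavity. The other neutrinos couple to it like atoms, with couplings and detunings set by their directions. Most of them form pairs whose free oscillations shift the cavity frequency, each pair supplying a small part of one Fourier component. The resulting waveform tunes the cavity to the data neutrinos one at a time.

We use two standard error bounds. The second is the integration-by-parts bound of \cite{Burgarth}.

\begin{lemma}
Let Hermitian $H_1(t)$ and $H_2(t)$ generate $U_1(t)$ and $U_2(t)$ on $[0,T]$.

(i) For any vector $\phi$, $\|(U_1(T)-U_2(T))\phi\|\le\int_0^T\|(H_1-H_2)U_2(t)\phi\|\,dt$.

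(ii) Suppose that $H_1-H_2=\sum_jC_je^{i\omega_jt}$ with $|\omega_j|\ge\Omega$ and $\sum_j\|C_j\|\le A_1$, and that $\|H_1\|,\|H_2\|\le A_2$. Then $\|U_1(T)-U_2(T)\|\le 2A_1(1+2A_2T)/\Omega$.
\end{lemma}
\begin{proof}
Both follow from $U_1^\dagger(T)U_2(T)-1=i\int_0^TU_1^\dagger(H_1-H_2)U_2\,dt$. Part (i) is immediate. For (ii), integrate by parts and use $\|\int_0^t(H_1-H_2)\|\le2A_1/\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We pass from the circuit to the gas through a chain of models. In Steps 2--5, each new parameter is chosen after all earlier ones, and is large enough to make the error of that step at most $\epsilon/5$. In these auxiliary models $t$ is a dimensionless time.

Write $\uparrow$ for $\nu_\mu$ and $\downarrow$ for $\nu_e$. Let $\sigma^+=\ket\uparrow\bra\downarrow$ and $\hat n=\sigma^+\sigma^-$, and let $a$ be a bosonic mode, the cavity, which starts empty. Every model conserves the number of excitations, and all operator norms refer to the sector containing the initial state. The data spins are $j=1,\dots,2n$, and logical qubit $q$ occupies spins $2q-1$ and $2q$.

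\medskip\noindent\emph{Step 1: gates from resonant pulses.}
This step is the ion-trap construction of \cite{CZ,CC,SK}. Define
\[
R_j(\theta,\vartheta)=\exp\big[-\tfrac{i\theta}2(e^{i\vartheta}\sigma_j^+a+e^{-i\vartheta}\sigma_j^-a^\dagger)\big].
\]
This pulse fixes $\ket{\downarrow,0}$. On the doublet $\{\ket{\uparrow,k-1},\ket{\downarrow,k}\}$ it is a rotation by $\theta\sqrt k$, and the axes for $\vartheta=0$ and $\vartheta=\pi/2$ are orthogonal.

With the cavity empty, $R_{2q}(\pi,0)$ moves any excitation of spin $2q$ into the cavity. Qubit $q$ then lies in the $k=1$ doublet of spin $2q-1$. Three pulses on that spin give any rotation, and $R_{2q}(\pi,\pi)$ undoes the move. This yields every one-qubit gate.

For a two-qubit gate on qubits $q$ and $q'$, make the same move, apply
\[
R_{2q'}(\pi,0)\,R_{2q'}(\pi/\sqrt2,\pi/2)\,R_{2q'}(\pi,0)\,R_{2q'}(\pi/\sqrt2,\pi/2),
\]
and undo the move. For rotations $X_\theta,Y_\theta$ about orthogonal axes, $X_\pi Y_\theta X_\pi=-Y_{-\theta}$ and $Y_\pi X_\theta Y_\pi=-X_{-\theta}$. By the first identity the four pulses equal $-1$ on the doublet $k=1$. By the second they equal $-1$ on the doublet $k=2$. The logical gate is therefore $\mathrm{diag}(1,-1,-1,-1)$, which is a CNOT up to one-qubit gates.

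Thus $U$ is exactly a product of $O(G)$ pulses with $0\le\theta\le2\pi$, and the cavity is empty at the end.

\medskip\noindent\emph{Step 2: pulses from a varying cavity frequency.}
For $\Omega\ge1$ consider $H_D+b(t)\,a^\dagger a$, where
\[
H_D=\sum_{j=1}^{2n}\big(\Omega j\,\hat n_j+\sigma_j^+a+\sigma_j^-a^\dagger\big).
\]
Let $\Theta(t)=\int_0^tb$. In the interaction picture of the diagonal terms the Hamiltonian is $\sum_j\sigma_j^+a\,e^{i(\Omega jt-\Theta(t))}+\mathrm{h.c.}$ Its terms have total norm $O(n^{3/2})$, since $a^\dagger a\le n$.

To produce $R_j(\theta,\vartheta)$, hold $b=\Omega j$ for a time $\theta/2$. Term $j$ is then static, and all the others oscillate with frequency at least $\Omega$. By Lemma (ii), dropping them costs $O(n^3/\Omega)$. Before the pulse, insert an interval of length $1/\Omega$ with a constant $b\in[0,2\pi\Omega)$, chosen so that $\Omega jt-\Theta(t)=\vartheta$ modulo $2\pi$ during the pulse. After the last pulse, wait with $b=0$ for at most $2\pi/\Omega$, until the total time $T$ satisfies $\Omega T\in2\pi\mathbf Z$. By Lemma (i), each short interval costs $O(n^{3/2}/\Omega)$.

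At time $T$ the change of picture is trivial on states with an empty cavity. So $U$ is implemented with error $O(Gn^3/\Omega)$, which fixes $\Omega$. We have $1\le T=O(G)$. The function $b$ has $J=O(G)$ constant pieces, and $|b|\le\beta:=7n\Omega$.

\medskip\noindent\emph{Step 3: the waveform from free spins.}
Replacing a drive by a large quantum system is the usual idea of autonomous control \cite{WSO,DK}. Here we need a form of it that the neutrinos can supply.

Expand $b(t)=\sum_{l\ge0}b_l\cos(l\pi t/T)$ on $[0,T]$, and let $b^L$ be the sum over $l\le L$. Integrating over each constant piece gives $|b_l|\le2J\beta/l$ for $l\ge1$. Parseval's identity and the Cauchy--Schwarz inequality give
\[
\int_0^T|b-b^L|\,dt\le TJ\beta\sqrt{2/L},\qquad \sum_lb_l^2\le2\beta^2 .
\]
By Lemma (i), replacing $b$ by $b^L$ costs at most $nTJ\beta\sqrt{2/L}$. This fixes $L$.

Now add $M=R(L+1)$ control qubits with Pauli operators $X_k,Z_k$, all starting with $Z_k=+1$. For each $l\le L$, give $R$ of them the parameters $\Gamma_k=l\pi/2T$ and $y_k=b_l/R$. Consider the static Hamiltonian
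\begin{equation}\label{H3}
H_D+\sum_{k=1}^M\Gamma_kX_k+Y\,a^\dagger a,\qquad Y=\sum_{k=1}^My_kZ_k .
\end{equation}
Let $\chi(t)$ be the product state of the controls evolved under $\sum_k\Gamma_kX_k$ alone. In this state $\langle Z_k\rangle=\cos2\Gamma_kt$, so $\langle Y\rangle=b^L(t)$. Variances add in a product state, so
\[
\|(Y-b^L(t))\chi(t)\|^2\le\sum_ky_k^2\le2\beta^2/R .
\]
Compare (\ref{H3}) with the same Hamiltonian with $Y$ replaced by $b^L(t)$. Under the latter the controls decouple and follow $\chi(t)$. By Lemma (i) the error is at most $nT\beta\sqrt{2/R}$, back-reaction included. This fixes $R$.

\medskip\noindent\emph{Step 4: a static Tavis--Cummings model.}
We obtain (\ref{H3}) from a Hamiltonian of the form
\begin{equation}\label{TC}
H_{TC}=\sum_if_i\hat n_i+\sum_ig_i(\sigma_i^+a+\sigma_i^-a^\dagger).
\end{equation}
The data spins keep $f_j=\Omega j$ and $g_j=1$. Control qubit $k$ becomes two spins $k+$ and $k-$, starting in $\ket{\uparrow\downarrow}$. Put $Q_k=\hat n_{k+}+\hat n_{k-}$. On the subspace $Q_k=1$ we identify $Z_k=\hat n_{k+}-\hat n_{k-}$ and $X_k=\sigma_{k+}^+\sigma_{k-}^-+\mathrm{h.c.}$ There are now $2m$ spins and $m$ excitations, where $m=n+M$.

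Define $\gamma_{k\pm}\ge0$ by
\[
\gamma_{k\pm}^2=\tfrac12\Big(\sqrt{y_k^2+4\Gamma_k^2}\pm y_k\Big),
\]
so that $\gamma_{k+}\gamma_{k-}=\Gamma_k$ and $\gamma_{k+}^2-\gamma_{k-}^2=y_k$. For a large $w$ choose
\[
f_{k\pm}=wk-\gamma_{k\pm}^2,\qquad g_{k\pm}=\sqrt{wk}\,\gamma_{k\pm}.
\]
With $B_k=\gamma_{k+}\sigma_{k+}^-+\gamma_{k-}\sigma_{k-}^-$ we have $H_{TC}=H_0+V+H'$, where
\[
H_0=w\sum_kkQ_k,\qquad V=\sum_k\sqrt{wk}\,(B_k^\dagger a+B_ka^\dagger),\qquad H'=H_D-\sum_{k,\pm}\gamma_{k\pm}^2\hat n_{k\pm}.
\]

We remove $V$ by a Schrieffer--Wolff transformation. The anti-Hermitian operator
\[
S=\sum_k(wk)^{-1/2}(B_k^\dagger a-B_ka^\dagger)
\]
satisfies $[S,H_0]=-V$. There is a number $A\ge1$, independent of $w$ and polynomial in the parameters already fixed, such that the terms of $S$, $V$ and $H'$ have total norm at most $A/\sqrt w$, $A\sqrt w$ and $A$ respectively. Taylor's formula, with the remainder bounded by the next commutator, gives
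\[
e^SH_{TC}e^{-S}=H_0+H'+\tfrac12[S,V]+O(A^3/\sqrt w).
\]
Direct calculation gives
\[
\tfrac12[S,V]=\sum_k\big(B_k^\dagger B_k+[B_k^\dagger,B_k]\,a^\dagger a\big)+\sum_{k\ne k'}\frac{k+k'}{2\sqrt{kk'}}\,B_k^\dagger B_{k'} .
\]
In the interaction picture of $H_0$, the last sum oscillates with frequencies at least $w$, while $H'$ and the first sum are static. Drop the last sum by Lemma (ii), drop the Taylor remainder by Lemma (i), and use $\|e^{\pm S}-1\|\le A/\sqrt w$. The total error is $O(A^4T/\sqrt w)$, which fixes $w$.

What remains conserves every $Q_k$. On the subspace where all $Q_k=1$, the operator $H_0$ is constant and
\[
B_k^\dagger B_k-\sum_\pm\gamma_{k\pm}^2\hat n_{k\pm}=\Gamma_kX_k,\qquad [B_k^\dagger,B_k]=y_kZ_k .
\]
So we recover (\ref{H3}) exactly.

Finally, divide $H_{TC}$ by $2\max_i|g_i|$ and multiply $T$ by the same factor. From now on $|g_i|\le\frac12$, the running time is $T'\ge1$, and $F=\max(1,\max_i|f_i|)$.

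\medskip\noindent\emph{Step 5: the Tavis--Cummings model from two beams.}
A neutrino flux can play the role of an external field in mean-field theory \cite{FR}. Here the beams supply both the fields and the quantized mode.

Let $K\ge\max(m,F^2)$. Take $K$ electron neutrinos along each of the orthogonal directions $e_\pm=(\pm1,0,1)/\sqrt2$. For each spin $i$ of (\ref{TC}) take one probe neutrino with the same initial state and with direction
\begin{equation}\label{dir}
v_i=\Big(-g_i,\ \sqrt{1-g_i^2-z_i^2},\ z_i\Big),\qquad z_i=\frac{f_i}{\sqrt{2K}} .
\end{equation}
This is a real unit vector because $g_i^2\le\frac14$ and $z_i^2\le\frac12$. The gas has $N=2K+2m$ neutrinos, of which $m$ are $\nu_\mu$.

Neutrinos in the same beam do not interact, and each beam stays in its permutation-symmetric subspace. This subspace is labelled by the number $k_\pm\le m$ of $\nu_\mu$ in the beam. We identify it with the Fock states of a boson $c_\pm$, so that $k_\pm=c_\pm^\dagger c_\pm$. The sum $D_\pm$ of $\sigma^-$ over the beam has the exact Holstein--Primakoff form
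\[
D_\pm=(K-k_\pm)^{1/2}c_\pm,\qquad\text{so}\qquad \|D_\pm-\sqrt K\,c_\pm\|\le m^{3/2}/\sqrt K .
\]
Define the modes $a=(c_+-c_-)/\sqrt2$ and $a_0=(c_++c_-)/\sqrt2$. Both start empty. We evaluate the three parts of $\K$, with all $O(\cdot)$ terms bounded in norm uniformly in $K$.

The two beams have coupling $1-e_+\cdot e_-=1$. They contribute
\[
(K-k_+)(K-k_-)+k_+k_-+D_+^\dagger D_-+D_-^\dagger D_+=K^2-2K\,a^\dagger a+O(m^2).
\]
Probe $i$ and beam $\pm$ have coupling $J_{i\pm}=1-(z_i\mp g_i)/\sqrt2$. They contribute
\[
J_{i\pm}\big[K-k_\pm+(2k_\pm-K)\hat n_i+\sigma_i^+D_\pm+\sigma_i^-D_\pm^\dagger\big].
\]
The sums over the two beams follow from
\[
K\sum_\pm J_{i\pm}=2K-\sqrt Kf_i,\qquad \sum_\pm J_{i\pm}c_\pm=g_ia+(\sqrt2-z_i)a_0 .
\]
The interactions among the probes have norm $O(m^2)$.

Add these parts and use the conservation law $a^\dagger a+a_0^\dagger a_0+\sum_i\hat n_i=m$. The result is
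\begin{equation}\label{key}
\K=\mathrm{const}+2K\,a_0^\dagger a_0+\sqrt K\,(H_{TC}+V_0)+O(m^2),
\end{equation}
where $V_0=\sum_i(\sqrt2-z_i)(\sigma_i^+a_0+\sigma_i^-a_0^\dagger)$.

Set $s=T'/\sqrt K$, so that $\K/\sqrt K$ acts for the time $T'$. By Lemma (i), the last term of (\ref{key}) costs $O(m^2T'/\sqrt K)$. In the interaction picture of $2\sqrt K\,a_0^\dagger a_0$, the terms of $V_0$ oscillate with frequency $2\sqrt K$. Their total norm is $O(m^{3/2})$, and $\|H_{TC}\|=O(mF+m^{3/2})$. By Lemma (ii), dropping $V_0$ costs $O(m^3FT'/\sqrt K)$. The mode $a_0$ then stays empty and the rest evolves under $H_{TC}$.

Choose $K$ large enough to control these errors, and also with $K^\delta\ge2T'$. This is possible because $m$, $F$ and $T'$ do not depend on $K$. Since $K\le N\le4K$,
\[
Ns=NT'/\sqrt K\le2T'\sqrt N\le N^{1/2+\delta}.
\]

\medskip\noindent\emph{Size and precision.}
The parameters $\Omega,L,R,w,K$ were chosen in this order, each bounded by a polynomial in $n$, $G$, $1/\epsilon$ and its predecessors. So $N$ is polynomial in $n$, $G$ and $1/\epsilon$. All parameters are given by elementary formulas and can be computed to inverse-polynomial accuracy in polynomial time. Moving each direction by at most $\zeta$ changes $\K$ by at most $N^2\zeta$, and $\|\K\|\le N^2$. Hence $O(\log(N/\epsilon))$ bits for the directions and for $s$ keep the rounding error below $\epsilon/5$.

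Up to a phase, $\ket{\chi_1}$ consists of the control pairs in the state $\chi(T)$ and the two unchanged beams. All estimates were uniform in $\psi$.
\end{proof}

The last estimate also shows that the beam neutrinos can be given slightly different directions, so they need not share a momentum mode. Steps 1--4 show separately that the static single-mode model (\ref{TC}) is universal.

\subsection{Proof of Theorem \ref{T1}}\label{finish}
By Theorem \ref{T2}, a quantum computer can prepare $\rho$ in polynomial time. A constant number of repetitions determines this $d\times d$ matrix to any fixed accuracy, with high probability. This gives the upper bounds.

For hardness, take an instance of any problem in BQP and fix a small $\eta>0$. Amplify its circuit until it errs with probability at most $\eta/2$. Add a coin qubit prepared in $\ket+$, and an output qubit that is flipped when the circuit rejects and the coin is $1$. The output is $1$ with probability at most $\eta/4$ for a yes-instance. For a no-instance this probability is within $\eta/4$ of $\frac12$.

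Apply Theorem \ref{T3} to this circuit with $\ket\psi=\ket{0\cdots0}$ and $\epsilon=\eta/4$. The initial state is then a product of flavor states. Put $\mu=Ns/t$, which satisfies (\ref{time}). Tag the second neutrino of the output qubit. It starts as $\nu_e$, and it is $\nu_\mu$ exactly when the output is $1$. Probabilities change by at most $2\epsilon$, so
\begin{equation}\label{gap}
p\le\eta\ \ \text{for a yes-instance},\qquad |p-\tfrac12|\le\eta\ \ \text{for a no-instance}.
\end{equation}
With $\eta=\frac16$, equation (\ref{C}) gives $C\ge\frac23C_0$ in the first case and $C\le\frac13C_0$ in the second. The values of $\rho_{\mu\mu}$ in the two cases differ by at least $|1-2P_a|/6$. This proves Theorem \ref{T1}.

\section{Tri-partite entanglement of a three-flavor neutrino in a gas}
Let $d=3$ and regard $\rho$ as a state of the three mode qubits. A state is biseparable if it is a mixture of pure states, each of which is a product across one of the three cuts. Otherwise it has genuine tri-partite entanglement. Let $\mathcal D(\rho)$ be the trace distance from $\rho$ to the biseparable states. Put $P_\beta=|u_{\beta e}|^2$ and $P_{\min}=\min_\beta P_\beta$. The condition $P_{\min}>0$ says that the free state $\ket{\nu_e(t)}$ is in the W class, as in \cite{JCB}.

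The gases constructed above contain no $\nu_\tau$ initially. So $e^{-is\K}$ acts on them as it does for two flavors, and (\ref{rho}) and (\ref{gap}) hold with the three-flavor matrix $u$.

Consider first small $p$. Across the cut between mode $\beta$ and the other two, $\ket{\nu_e(t)}$ has Schmidt weights $P_\beta$ and $1-P_\beta$. Both are at most $1-P_{\min}$. As in the usual fidelity witness \cite{Bourennane}, every biseparable state therefore has fidelity at most $1-P_{\min}$ with $\ket{\nu_e(t)}$. The state (\ref{rho}) has fidelity $1-p$, so
\[
\mathcal D(\rho)\ge P_{\min}-p .
\]

Next consider $p=\frac12$. Write $\ket{\nu_\tau(t)}=\sum_\beta x_\beta\ket{\nu_\beta}$. Comparing matrix entries shows that
\[
\rho=\tfrac12\big(1-\ket{\nu_\tau(t)}\bra{\nu_\tau(t)}\big)=\tfrac12\sum_{\alpha<\beta}\ket{\xi_{\alpha\beta}}\bra{\xi_{\alpha\beta}},\qquad
\ket{\xi_{\alpha\beta}}=x_\beta^*\ket{\nu_\alpha}-x_\alpha^*\ket{\nu_\beta},
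\]
where $1$ is the identity on the one-particle space. Each $\ket{\xi_{\alpha\beta}}$ leaves the third mode empty, so this state is biseparable. For general $p$ it follows that
\[
\mathcal D(\rho)\le|p-\tfrac12| .
\]

Taking $\eta=P_{\min}/3$ in (\ref{gap}) separates the two cases. Conversely, $\mathcal D$ is a Lipschitz function on the compact set of $3\times3$ density matrices. It can be estimated to fixed accuracy by Theorem \ref{T2}, tomography and a finite table. We have proved the following.

\begin{theorem}
Let $d=3$ and $P_{\min}>0$. It is BQP-complete to decide whether a given gas has $\mathcal D(\rho)\ge\frac23P_{\min}$ or $\mathcal D(\rho)\le\frac13P_{\min}$.
\end{theorem}

The modes of a single free neutrino always have zero three-tangle \cite{JCB}. Entanglement between the neutrinos of a gas has no such restriction. By Theorem \ref{T3}, three neutrino pairs can come arbitrarily close to a logical GHZ state, and $n$ pairs can approach any efficiently preparable state.

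\section{Conclusion}
We have extended the simulation of oscillating neutrinos and their mode entanglement from one free particle to an interacting gas. The gas can be simulated with $(N\mathcal T)^{1+\delta}$ gates at fixed accuracy. In the other direction, two crossed beams and a set of suitably aimed neutrinos perform any quantum computation without external control. The appearance probability, the concurrence and the genuine tri-partite entanglement of one neutrino therefore cannot be predicted in classical polynomial time, unless every efficient quantum computation can be.

These are worst-case statements about the forward-scattering model (\ref{H}), which omits non-forward terms \cite{Froustey}. The hard gases are finely tuned and the polynomial overhead is large, so the theorems say nothing about typical supernova conditions. They are consistent with mean-field behavior at fixed $\mu t$ and large $N$. Whether hardness persists for $\mu t$ well below $\sqrt N$, or for random directions, remains open here.

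\end{document}
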